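# Short proofs for Colored Clustering: a quadratic kernel and a single-exponential algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kellerhals, Koana, Kunz and Niedermeier proved that Colored Clustering, parameterized by the number $k$ of stable edges, has a kernel of size $O(k^{5/2})$. They asked whether size $O(k^2)$ is possible. We give a two-case proof that $4k^2$ edges suffice. We also derive their $2^{O(k)}n^{O(1)}$ time bound from a single recurrence. Both algorithms are deterministic, and both proofs are elementary and self-contained. A short reduction shows that the exponent 2 is optimal unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$.

## 1. Introduction

Let $G=(V,E)$ be a simple graph on $n$ vertices whose edges are colored. A set of edges is *stable* if any two of its edges that share an endpoint have the same color. **Colored Clustering** asks whether $G$ has a stable set of at least $k$ edges, for a given $k\ge1$.

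We call a stable set of exactly $k$ edges a *solution*. Subsets of stable sets are stable, so the question is whether a solution exists. A vertex *sees* a color if it lies on an edge of that color.

### Previous results

Angel et al. [2] introduced the problem and proved it NP-hard. Cai and Leung [5] solved it in time $k^{O(k)}n^{O(1)}$ and asked for a polynomial kernel. Kellerhals, Koana, Kunz and Niedermeier [9] proved the following two results.

- **A kernel with $O(k^{5/2})$ vertices and edges** [9, §3.2]. The proof uses four reduction rules and a vertex cover obtained from a maximal matching. It then needs a greedy "meet-in-the-middle" packing of stars, and a count that splits both vertices and colors at thresholds of order $\sqrt k$.
- **A deterministic $2^{O(k)}n^{O(1)}$-time algorithm** [9, §3.1], with base $16.26$. The proof reduces to Weighted Exact Cover and invokes an algorithm for that problem based on representative families [11].

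To my knowledge, no smaller kernel and no simpler proof of either result has appeared.

### What is new

I take the kernel theorem, which answered the question of Cai and Leung, as the main theorem of [9]. We prove it in a stronger form that settles the first open problem of [9].

**Theorem 1.** *Given $G$ and $k$, one can compute in deterministic polynomial time a subgraph with at most $4k^2$ edges and at most $8k^2$ vertices that has a solution if and only if $G$ does.*

The proof keeps one idea from [9], the exchange argument behind its Reduction Rule 3, which we prove in full. One averaging argument replaces the other three rules, the vertex cover, the star packing and the final count.

We also reprove the other headline result of [9], without representative families, hash families or any other imported algorithm.

**Theorem 2.** *Colored Clustering can be decided in deterministic time $2^{O(k)}n^{O(1)}$.*

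Sections 2 and 3 contain the complete proofs and are independent of each other. Section 4 contains supplements that neither proof needs. The results of [9] on other parameters are not treated here.

### Sources of ideas

The averaging argument is the random-order proof of the Caro–Wei bound (see [1]), applied to colors. Random orders of the colors have been used to round linear programs for this problem, for example by Crane et al. [6].

Detecting repetitions with squared Vandermonde products comes from Brand, Dell and Husfeldt [3] and Brand and Pratt [4]. They work with exterior algebra and Hankel minors, whereas we need only substitution in polynomials.

## 2. Proof of Theorem 1

While the current graph $G$ has more than $4k^2$ edges, delete an edge $e$ chosen as follows.

1. If some vertex $v$ sees at least $2k$ colors, let $e$ be an edge at $v$ whose color is least frequent among the edges at $v$.
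2. Otherwise, let $e$ be any edge.

Finally, delete all isolated vertices. This takes polynomial time and leaves at most $4k^2$ edges, hence at most $8k^2$ vertices.

A solution of $G-e$ is a solution of $G$. It remains to show that if $G$ has a solution, then so does $G-e$.

**Case 1.** Let $F$ be a solution of $G$. We may assume $e\in F$, so all edges of $F$ at $v$ have the color of $e$. Remove these edges from $F$. The remaining set $F_0$ has at most $k-1$ edges, so it covers at most $2k-2$ vertices, and it does not cover $v$.

The other colors at $v$ form at least $2k-1$ monochromatic stars centered at $v$. Their leaf sets are disjoint because $G$ is simple. Hence one of these stars is vertex-disjoint from $F_0$. By the choice of $e$, it has at least as many edges as we removed. Adding it to $F_0$ gives a stable set of at least $k$ edges in $G-e$.

**Case 2.** The graph $G-e$ has at least $4k^2$ edges, and each of its vertices sees fewer than $2k$ colors. Order the colors uniformly at random. In $G-e$, select an edge $uw$ if its color comes first among all colors seen by $u$ or $w$.

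Every selected edge at a vertex has the first color seen by that vertex, so the selected set is stable. The two endpoints of an edge together see fewer than $4k$ colors, so each edge is selected with probability at least $1/(4k)$. The expected number of selected edges is therefore at least $4k^2/(4k)=k$, and $G-e$ has a solution. ∎

## 3. Proof of Theorem 2

Let $V=\{1,\dots,n\}$, and let $E_1,\dots,E_q$ be the nonempty color classes. If $k>|E|$, answer no. If some class has at least $k$ edges, answer yes. We may thus assume that $k\le|E|$ and that each class has fewer than $2^k$ subsets.

**A weight that detects stability.** For a list $L=(v_1,\dots,v_r)$ of vertices and a real polynomial $g(x)$, put

$$
p_L(x)=\prod_i(x-v_i),\qquad
W(L,g)=\prod_{i<j}(v_i-v_j)^2\,\prod_i g(v_i)^2 .
$$

Empty products equal 1. For the concatenation $LM$ of two lists,

$$
W(LM,g)=W(L,\,g\,p_M)\,W(M,g), \tag{1}
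$$

because $p_M$ supplies exactly the factors $(u-v)^2$ with $u$ in $L$ and $v$ in $M$.

For $F\subseteq E$, let $L(F)$ list the vertices covered by $F\cap E_1$, once each and in increasing order, then those covered by $F\cap E_2$, and so on. This list has at most $2|F|$ entries. It has a repeated entry exactly when $F$ is not stable. So $W(L(F),1)$ is positive if $F$ is stable and zero otherwise.

**The recurrence.** For $0\le c\le q$, $0\le j\le k$ and $\deg g\le 2(k-j)$, define

$$
S_{c,j}(g)=\sum_{\substack{F\subseteq E_1\cup\dots\cup E_c\\ |F|=j}} W(L(F),g).
$$

A solution exists if and only if $S_{q,k}(1)>0$.

We have $S_{0,0}=1$, and $S_{0,j}=0$ for $j>0$. For $c\ge1$, grouping the sets $F$ by $A=F\cap E_c$ and applying (1) gives

$$
S_{c,j}(g)=\sum_{\substack{A\subseteq E_c\\ |A|\le j}}
S_{c-1,\,j-|A|}\bigl(g\,p_{L(A)}\bigr)\;W(L(A),g). \tag{2}
$$

The right side is defined, since $\deg(g\,p_{L(A)})\le 2(k-j)+2|A|$.

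**Running time.** Treat the coefficients of $g$ as variables. Each $g(v)$ is a linear form in them. Thus $S_{c,j}$ is an integer polynomial of degree at most $4j\le4k$ in at most $2k+1$ variables. There are only

$$
\binom{6k+1}{2k+1}\le 2^{6k+1}
$$

such monomials, so we store every $S_{c,j}$ in expanded form.

The sum (2) has fewer than $2^k$ terms. Each term is obtained by substituting linear forms into a stored polynomial and then multiplying by a constant and $O(k)$ linear forms. Expanding monomial by monomial takes $2^{O(k)}$ arithmetic operations. We evaluate (2) for $q(k+1)$ pairs $(c,j)$.

By definition, $S_{c,j}$ is a sum of at most $2^{|E|}$ products of $O(k^2)$ constants and linear forms, whose coefficients have absolute value at most $n^{2k}$. Its coefficients therefore have $n^{O(1)}$ bits, and so do the numbers that arise in expanding (2). The total time is $2^{O(k)}n^{O(1)}$. ∎

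## 4. Supplements

### 4.1 The exponent 2 is optimal

We use the following theorem of Jansen and Pieterse [8]. Let $\varepsilon>0$. Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, no polynomial-time algorithm maps $N$-vertex instances of Dominating Set to equivalent instances, of any problem, with $O(N^{2-\varepsilon})$ bits.

**Proposition 3.** *Unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, Colored Clustering has no kernel with $O(k^{2-\varepsilon})$ edges for any $\varepsilon>0$.*

*Proof.* Suppose we must decide whether an $N$-vertex graph $H$ has a dominating set of size $b\le N$. Build a bipartite graph with left side $V(H)$ and two kinds of right vertices.

- For each $v\in V(H)$, add a vertex $z_v$. Join it to each $u$ in the closed neighborhood of $v$ by an edge of color $u$.
- Add $N-b$ *blockers*, each joined to all of $V(H)$. Give each of these edges its own new color.

Let $k=2N-b$, the number of right vertices.

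The edges at a right vertex have distinct colors, so a solution has exactly one edge at each right vertex. The blockers then occupy $N-b$ distinct left vertices, which lie on no other edge of the solution. The edges at the vertices $z_v$ show that the remaining $b$ vertices dominate $H$.

Conversely, let $D$ be a dominating set of size $b$. Match the blockers to $V(H)\setminus D$, and join each $z_v$ to a vertex of $D$ that dominates $v$. This is a solution.

Since $k\le2N$, a kernel with $O(k^{2-\varepsilon})$ edges would encode the instance in $O(N^{2-\varepsilon}\log N)$ bits. The quoted theorem, applied with $\varepsilon/2$, finishes the proof. ∎

### 4.2 Nothing is lost in the base of the exponential

Let $\varphi=(1+\sqrt5)/2$. Then $2\varphi^4<13.71$, which is below the base $16.26$ of [9].

**Proposition 4.** *The algorithm of Section 3 can be implemented in time $(2\varphi^4)^k n^{O(1)}$.*

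*Proof.* For $0\le t\le2k$, write $g=y_0+y_1x+\dots+y_tx^t$. Let $\Pi_t$ be the space of polynomials of degree at most $4k-2t$ in $y_0,\dots,y_t$. Then $S_{c,j}\in\Pi_{2(k-j)}$. The number of monomials in $\Pi_t$ is $\binom{4k+1-t}{t+1}\le\varphi^{4k+2}$, because

$$
1=(\varphi^{-2}+\varphi^{-1})^{4k+1-t}\ \ge\ \binom{4k+1-t}{t+1}\varphi^{-(4k+2)}.
$$

For $t\ge1$ and a vertex $v$, define $T_v:\Pi_t\to\Pi_{t-1}$ by

$$
(T_vP)(g)=g(v)^2\,P\bigl((x-v)g\bigr).
$$

By (1), the term of (2) indexed by $A$ is obtained from $S_{c-1,j-|A|}$ by applying $T_v$ for each $v$ in $L(A)$, and then setting $y_i=0$ for $i>2(k-j)$.

We compute $T_vP$ as follows.

1. Substitute $y_i-vy_{i+1}$ for $y_i$, for $i=t-1,\dots,0$ in this order.
2. Set $y_0=0$ and rename $y_1,\dots,y_t$ as $y_0,\dots,y_{t-1}$. The result is $P((x-v)g)$.
3. Multiply twice by the linear form $g(v)$.

Each of these $O(k)$ operations stays within $\Pi_t$ or $\Pi_{t-1}$ and turns a monomial into $O(k)$ monomials. So each of the fewer than $2^k$ terms of (2) costs $\varphi^{4k}n^{O(1)}$ time. ∎

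I claim no speed record. The factor $\varphi^{4k}$ matches the bound of Brand and Pratt [4] for detecting multilinear monomials of degree $2k$, and Nederlof [10] has given a faster general method.

### 4.3 Hypergraphs

For hyperedges of size at most $d$, replace $2(k-j)$ by $d(k-j)$ in Section 3. The stored polynomials then have degree at most $2dk$ in at most $dk+1$ variables. The same proof gives time $2^{O(dk)}$ times a polynomial in the input size. This covers the $2^{O(d^2k)}$ bound stated in [9].

Theorem 1 is specific to graphs, since Case 1 needs disjoint leaf sets. When all colors are distinct, the problem on $d$-uniform hypergraphs is $d$-Set Matching. For $d\ge3$, that problem has no kernel with $O(k^{d-\varepsilon})$ edges unless $\mathrm{NP}\subseteq\mathrm{coNP/poly}$ [7]. Barring that collapse, the $O(d^2k^3)$ hypergraph kernel stated as a corollary in the arXiv version of [9] cannot hold for $d\ge4$, and it is not claimed here.
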